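\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,bbm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ttheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\calF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbbm 1}
\newcommand{\rd}{\,\mathrm d}

\begin{document}

\title[Hitting zero with degenerate noise]{Sharp conditions for hitting zero in stochastic heat equations with degenerate noise}
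\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strong a repulsive drift must be to keep the solution of a stochastic heat equation away from zero when the noise coefficient may vanish there. For $\partial_tu=\partial_x^2u+Au^\beta+u^\gamma\dot W$ on the circle, with space-time white noise and $0\le\gamma<1$, zero is hit with positive probability if $\beta>4\gamma-3$ and is never hit if $\beta<4\gamma-3$. On the critical line there is a phase transition in $A$. For $\gamma=0$ this recovers the critical exponent of Mueller and Pardoux. The result follows from a Feller-type test, sharp up to a constant factor, which holds for general coefficients and for correlated noise in any dimension. The main step is a self-improving bound for the time spent near zero before zero is hit. As an application, we identify the equations for which constant immigration guarantees strict positivity.
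\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The critical exponent for hitting zero}
Let $A>0$, $\beta\le1$ and $\gamma\in[0,1)$. By Feller's boundary test (see e.g.\ \cite[Section 5.5]{KS}), the solution to $\mathrm dX=AX^\beta\rd t+X^\gamma\rd B$ with $X_0>0$ satisfies
\begin{equation}\label{eq:feller}
\P(X\text{ hits }0)>0\quad\iff\quad \beta>2\gamma-1\ \text{ or }\ \big(\beta=2\gamma-1\text{ and }A<\tfrac12\big).
\end{equation}
A random field has many more opportunities to reach zero, and a much stronger drift is needed to stop it. Let $\dot W$ be space-time white noise on the circle $\T=\R/\Z$, and consider
\begin{equation}\label{eq:model}
\partial_tu=\partial_x^2u+Au^\beta+\sigma(u)\dot W
\end{equation}
with a continuous, strictly positive initial value $u_0$. Write $\tau_0$ for the first time at which $\min_xu(t,x)$ reaches zero. For $\sigma$ bounded above and \emph{bounded away from zero}, Mueller \cite{M98} and Mueller and Pardoux \cite{MP99} proved that
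\begin{equation}\label{eq:MP}
\beta<-3\implies\P(\tau_0<\infty)=0,\qquad \beta>-3\implies\P(\tau_0<\infty)>0.
\end{equation}

The noise coefficients which occur in population models vanish at zero, the standard example being $\sigma(u)=\sqrt u$. To our knowledge, the critical exponent for such coefficients has remained open. The following theorem finds it for the whole range of $\gamma$ in \eqref{eq:feller}.

\begin{ttheorem}\label{thm:white}
Consider \eqref{eq:model} with $\sigma(u)=u^\gamma$, where $\gamma\in[0,1)$, $\beta\le1$ and $A>0$.
\begin{enumerate}
\item If $\beta<4\gamma-3$, then $\tau_0=\infty$ almost surely.
\item If $\beta>4\gamma-3$, then $\P(\tau_0\le T)>0$ for every $T>0$.
\item If $\beta=4\gamma-3$, there is $A_c\in(0,\infty)$, independent of $u_0$, such that $\P(\tau_0<\infty)$ is positive for $A<A_c$ and zero for $A>A_c$.
\end{enumerate}
\end{ttheorem}

For instance, the critical drift for super-Brownian noise $\sqrt u\,\dot W$ is $A/u$. The restriction to $\gamma<1$ is natural, since for $\gamma\ge1$ solutions stay positive without any drift \cite{M91}. We do not compute $A_c$, and we do not decide the case $A=A_c$.

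The closest earlier results are \eqref{eq:MP} and the work of Zambotti \cite{Z03} and Dalang, Mueller and Zambotti \cite{DMZ} on the critical drift $Au^{-3}$ with additive noise. In that case the invariant measures are laws of Bessel bridges, which makes it possible to locate the critical constant. No such formula is available for $\gamma>0$. For degenerate noise without a repulsive drift, zeros are produced by the compact support property \cite{MP92,Sh,Kr,HKY}. Bounded irregular drifts with Wright--Fisher noise are studied in \cite{BMS,KT}, where the question is uniqueness in law. The line $\beta=4\gamma-3$ also appears at the other end of the state space, in Salins' condition for a dissipative drift to prevent explosion \cite{Sa}.

\subsection{A Feller test for correlated noise and general coefficients}
Theorem \ref{thm:white} is a consequence of a test for the equation
\begin{equation}\label{eq:spde}
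\partial_tu=\Delta u+b(u)+\sigma(u)\dot W\qquad\text{on }\T^d.
\end{equation}
Here the spatial covariance of the noise scales like $|x|^{-\alpha}$ for some $\alpha\in[0,2)$, with $\alpha=1$ for white noise on $\T$. The coefficient $\sigma$ is comparable to a non-decreasing function $\rho$ which grows no faster than a power $\gamma<1$. The precise conditions are Hypotheses \ref{hyp:noise} and \ref{hyp:coeff} below. Set
\begin{equation}\label{eq:bc}
q=\frac4{2-\alpha},\qquad \vartheta(a)=\Big(\frac a{\rho(a)}\Big)^q,\qquad b_c(a)=\frac a{\vartheta(a)}.
\end{equation}
The noise needs a time of order $\vartheta(a)$ to move a solution of size $a$ by a fixed proportion, and $b_c(a)$ is the drift which has the same effect in that time. Theorems \ref{thm:positive} and \ref{thm:hit} together give:

\begin{ttheorem}\label{thm:test}
There are constants $0<\kappa_-<\kappa_+<\infty$, independent of $b$ and $u_0$, such that
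\begin{align*}
b\ge\kappa_+b_c\ \text{ near }0&\implies\tau_0=\infty\text{ almost surely},\\
b\le\kappa_-b_c\ \text{ near }0&\implies\P(\tau_0\le T)>0\text{ for all }T>0.
\end{align*}
\end{ttheorem}

For white noise the test compares $b(a)$ with $\sigma(a)^4/a^3$. For a continuous covariance it compares $b(a)$ with $\sigma(a)^2/a$, as in \eqref{eq:feller}.

The first implication follows from a recursion over dyadic levels for the lower tail of $u(t,x)$, in the spirit of \cite{M91}. The second is the harder one. As the solution descends, the noise weakens and the drift may blow up, so the drift is not a small perturbation in any pointwise sense. We show instead that
\begin{equation}\label{eq:occintro}
\E\int_0^{\tau_0\wedge T_0}\ind_{\{u(t,x)\le a\}}\rd t\le C\vartheta(a),\qquad a>0,
\end{equation}
for a suitable $T_0>0$. This bound improves itself. It implies that the mean total drift received below level $a$ is a small multiple of $a$. A small total drift cannot prevent local extinction, so each visit to level $a$ carries a fixed chance of hitting zero. This in turn limits the time spent at level $a$.

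\subsection{The Feller condition for equations with immigration}
By \eqref{eq:feller}, a square-root diffusion stays positive if its immigration rate is large enough. Theorem \ref{thm:test} shows when this remains true for fields.

\begin{ttheorem}\label{thm:imm}
Assume Hypothesis \ref{hyp:noise}, let $A>0$, $k\in\R$ and $\gamma\in[0,1)$, and consider
\[
\partial_tu=\Delta u+A-ku+u^\gamma\dot W\qquad\text{on }\T^d.
\]
If $\gamma<\frac12+\frac\alpha4$, zero is hit with positive probability for every $A$. If $\gamma>\frac12+\frac\alpha4$, it is almost surely never hit. If $\gamma=\frac12+\frac\alpha4$, there is $A_c\in(0,\infty)$ such that the first conclusion holds for $A<A_c$ and the second for $A>A_c$.
\end{ttheorem}

Thus square-root noise admits a Feller condition exactly when $\alpha=0$. The exponent $\frac12+\frac\alpha4$ is the one known from the theory of pathwise uniqueness \cite{MyP,RS,MMP,LXY}.

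\section{Preliminaries and notation}

We work on a filtered probability space satisfying the usual conditions, and write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$, where $m\ge2$. Functions on a torus are identified with periodic functions on $\R^d$. We set $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $P_tf=p_t*f$. The closed ball of radius $r$ around the origin is $B_r$, and $|\cdot|$ also denotes Lebesgue measure.

\subsection{The noise}
Let $\Gamma$ be a non-negative, non-negative definite, periodic Radon measure on $\R^d$. The noise $\dot W$ is centered Gaussian with covariance $\delta_0(t-s)\Gamma(x-y)$; see \cite{Da} for the associated stochastic integral. We write $\|\varphi\|_\Gamma^2=\int\varphi*\varphi(-\,\cdot)\rd\Gamma$.

\begin{hypothesis}\label{hyp:noise}
There are $\alpha\in[0,2)$ and $L\ge1$ such that
\[
L^{-1}t^{-\alpha/2}\le\int_{\R^d}p_t\rd\Gamma\le Lt^{-\alpha/2},\qquad t\in(0,1].
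\]
\end{hypothesis}

\begin{example}
White noise on $\T$ has $\Gamma=\sum_{k\in\Z}\delta_k$ and $\alpha=1$. The hypothesis also holds if $\Gamma$ has a density comparable to $\operatorname{dist}(x,\Z^d)^{-\alpha}$ with $\alpha<\min(2,d)$. It holds with $\alpha=0$ if $\Gamma\neq0$ has a continuous density.
\end{example}

We have $\|p_t\|_\Gamma^2=\int p_{2t}\rd\Gamma$, and non-negative definiteness gives $\Gamma*p_t\le\int p_t\rd\Gamma$. A predictable field $h$ is called \emph{regular} if $\sup_{t\le T,x}\|h(t,x)\|_m<\infty$ for all $m$ and $T$. For such $h$ put
\[
Z_h(t,x)=\int_0^t\!\!\int p_{t-s}(x-y)h(s,y)\,W(\mathrm ds,\mathrm dy).
\]
Since $\Gamma\ge0$, the Burkholder--Davis--Gundy and Minkowski inequalities yield
\begin{equation}\label{eq:bdg}
\|Z_h(t,x)\|_m^2\le C_m\int_0^t\big\|p_{t-s}(x-\cdot)\,\|h(s,\cdot)\|_m\big\|_\Gamma^2\rd s.
\end{equation}
For regular $g,h$ and a deterministic continuous $v_0$, we say that $v$ solves
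\begin{equation}\label{eq:gen}
\partial_tv=\Delta v+g+h\dot W
\end{equation}
if it is the continuous version of $P_tv_0+\int_0^tP_{t-s}g(s)\rd s+Z_h$. It then also satisfies the weak form of \eqref{eq:gen}.

We use Girsanov's theorem \cite[Chapter 10]{DPZ} in the following form. If $\varphi$ is deterministic with $\|\varphi\|_\Gamma<\infty$, and
\begin{equation}\label{eq:girsanov}
\frac{\mathrm d\Q}{\mathrm d\P}=\exp\Big(-\int_0^T\!\!\int\varphi\rd W-\frac T2\|\varphi\|_\Gamma^2\Big),
\end{equation}
then under $\Q$ the noise $\dot W+\Gamma*\varphi$ is centered Gaussian on $[0,T]$ with the original covariance.

\subsection{The equation}

\begin{definition}
Fix $\gamma\in[0,1)$. A \emph{gauge} is a non-decreasing function $\rho\colon(0,\infty)\to(0,\infty)$ such that $a^{-\gamma}\rho(a)$ is non-increasing.
\end{definition}

\begin{hypothesis}\label{hyp:coeff}
The functions $b,\sigma\colon(0,\infty)\to\R$ are Lipschitz on $[\eta,\infty)$ for every $\eta>0$, and $\rho\le\sigma\le L\rho$ for some gauge $\rho$.
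\end{hypothesis}

Both hypotheses are in force from now on. A constant is called \emph{structural} if it depends only on $d,\alpha,\gamma$ and $L$. The function $\vartheta$ from \eqref{eq:bc} is strictly increasing, and
\begin{equation}\label{eq:theta}
z^{q(1-\gamma)}\vartheta(a)\le\vartheta(za)\le z^q\vartheta(a),\qquad a>0,\ z\ge1.
\end{equation}
In particular $\vartheta(0+)=0$, and $b_c$ is Lipschitz on every $[\eta,\infty)$.

Let $u_0\in C(\T^d)$ be deterministic and strictly positive. For $0<\eta<\min u_0$, let $u^\eta$ solve \eqref{eq:spde} with the globally Lipschitz coefficients
\[
b^\eta(a)=b(a\vee\tfrac\eta2),\qquad\sigma^\eta(a)=\sigma(a\vee\tfrac\eta2)\min\{1,(2a/\eta-1)_+\},
\]
and let $\tau_\eta=\inf\{t:\min u^\eta(t)\le\eta\}$. Each $u^\eta$ is a Markov process in $C(\T^d)$, and $u^{\eta'}=u^\eta$ on $[0,\tau_\eta]$ for $\eta'<\eta$. This defines the unique solution of \eqref{eq:spde} up to the \emph{hitting time} $\tau_0=\lim_{\eta\downarrow0}\tau_\eta$.

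\subsection{Linear estimates}
The next two lemmas are standard. Their proofs are recalled in Appendix \ref{app}. We put $\nu=1/(2q)$.

\begin{lemma}\label{lem:comp}
Let $V,H$ be bounded and predictable, let $f\ge0$ be regular, and let $v_0\ge0$. Then the solution of $\partial_tv=\Delta v+Vv+f+Hv\dot W$ is non-negative.
\end{lemma}

Applied to differences of solutions, Lemma \ref{lem:comp} shows that $u^\eta$, $\tau_\eta$ and $\tau_0$ are non-decreasing in $b$ and in $u_0$. We refer to this as \emph{comparison}. The lemma also shows that $u^\eta\ge\eta/2$ if $b(\eta/2)\ge0$.

\begin{lemma}\label{lem:holder}
Let $D=[t_1,T]\times B_{r_1}$ and $D'=[t_2,T]\times B_{r_2}$, where $t_1<t_2$ and $r_2<r_1$. There are $m=m(d,\alpha)$ and $C=C(d,\alpha,L,D,D')$ such that every solution of \eqref{eq:gen} satisfies
\[
\E\|v\|_{C^\nu(D')}\le C\sup_D\big(\|v\|_m+\|g\|_m+\|h\|_m\big).
\]
\end{lemma}

If $v_0$ is constant we may take $t_2=0$, by extending $v$ as a constant to negative times. We also need moment bounds relative to the heat flow of the initial value, of the type found in \cite{CD,CH}.

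\begin{lemma}\label{lem:mom}
Let $v_0\ge0$, $M>0$ and $J(t,x)=M+P_tv_0(x)$. The following hold for $t\le1$.
\begin{enumerate}
\item If $\|h\|_m\le J$, then $\|Z_h\|_m\le CJ$.
\item If $v\ge0$ solves \eqref{eq:gen} with $g\le\ell v$ and $|h|\le\ell(M+v)$, then $\|v\|_m\le CJ$.
\end{enumerate}
The constants depend only on $m,\alpha,L$ and $\ell$.
\end{lemma}

\begin{proof}
We have $p_{t-s}(x-y)p_s(y-z)=p_t(x-z)\,p_{s(t-s)/t}\big(y-z-\frac st(x-z)\big)$. Integrating against $J(0,z)$ and using the triangle inequality gives
\[
\|p_{t-s}(x-\cdot)J(s,\cdot)\|_\Gamma^2\le J(t,x)^2\|p_{s(t-s)/t}\|_\Gamma^2\le LJ(t,x)^2\big(s^{-\alpha/2}+(t-s)^{-\alpha/2}\big).
\]
By \eqref{eq:bdg}, for $\mu\ge1$ the bound $\|h\|_m\le e^{\mu t}J$ therefore implies $\|Z_h\|_m\le C\mu^{-1/q}e^{\mu t}J$. This proves (1). For (2), note that $N=\sup_{t\le1,x}e^{-\mu t}\|M+v\|_m/J$ is finite. Since
\[
0\le M+v\le J+\ell\int_0^tP_{t-s}v(s)\rd s+Z_h,
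\]
we obtain $N\le1+\ell(\mu^{-1}+C\mu^{-1/q})N$. Hence $N\le2$ for large $\mu$.
\end{proof}

\subsection{Rescaling}\label{ssec:scale}
All local estimates will be proved at unit scale for the following class.

\begin{definition}
Let $\lambda\in(0,L]$. A \emph{$\lambda$-normalized solution} is a strictly positive solution of
\[
\partial_tu=\Delta u+g+Hu\dot W
\]
on a torus of any side length, where the noise satisfies Hypothesis \ref{hyp:noise}, $H$ is bounded and predictable, and $0\le H\le\lambda\rho(u)/u$ for some gauge with $\rho(1)=1$.
\end{definition}

No estimate below depends on the supremum of $H$. Suppose that $b(\eta/2)\ge0$, and fix $(t_0,x_0)$, a level $a>0$ and a time unit $0<r\le\min\{1,\vartheta(a)\}$. Put
\[
\hat u(t,x)=a^{-1}u^\eta(t_0+rt,x_0+\sqrt r\,x).
\]
The covariance $\hat\Gamma$ of the noise $r^{1-1/q}\dot W(t_0+rt,x_0+\sqrt r\,x)$ satisfies $\int p_t\rd\hat\Gamma=r^{\alpha/2}\int p_{rt}\rd\Gamma$, so Hypothesis \ref{hyp:noise} is preserved. By the Markov property, conditionally on $\calF_{t_0}$ the field $\hat u$ is a $\lambda$-normalized solution with
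\begin{equation}\label{eq:scale}
\lambda=L\Big(\frac r{\vartheta(a)}\Big)^{1/q},\qquad g=\frac ra\,b(a\hat u),\qquad\hat\rho=\frac{\rho(a\,\cdot)}{\rho(a)}.
\end{equation}
If $r=\vartheta(a)$, then also $H\ge\hat\rho(\hat u)/\hat u$ wherever $u^\eta\ge\eta$.

\section{Lower tail estimates at unit scale}

In this section $u$ is a $\lambda$-normalized solution, and we bound the probability that $u(1,0)\le1$. We have no upper bound for the drift, and hence none for $u$ or its noise coefficient. We therefore pass to a minorant driven by the same multiplier $H$. Auxiliary linear equations on short time intervals are also used, for a different purpose, in \cite{LXY}.

Let $\phi$ be Lipschitz with $\phi(0)=0$ and $g\ge\phi(u)$, let $0\le v_0\le u_0$, and let $v$ solve
\begin{equation}\label{eq:minorant}
\partial_tv=\Delta v+\phi(v)+Hv\dot W.
\end{equation}
Lemma \ref{lem:comp}, applied to $v$ and to $u-v$, gives $0\le v\le u$. As $\rho(a)/a$ is non-increasing, any field with $0\le v\le u$ satisfies $Hv\le\lambda\rho(v)$ where $v>0$. Consequently,
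\begin{equation}\label{eq:sublinear}
0\le Hv\le\lambda M^{\gamma-1}(M+v)\qquad\text{for every }M\ge1.
\end{equation}
In the next two lemmas $C_m$ is structural for each $m$.

\begin{lemma}\label{lem:persist}
If $g\ge-u/2$ and $M\coloneqq P_1u_0(0)\ge4$, then
\[
\P(u(1,0)\le1)\le C_m\lambda^mM^{-(1-\gamma)m}.
\]
\end{lemma}

\begin{proof}
Take $\phi(v)=-v/2$ and $v_0=u_0$ in \eqref{eq:minorant}. Then $v(1,0)=e^{-1/2}M+Z_h(1,0)$ with $h=e^{-(1-t)/2}Hv$. By \eqref{eq:sublinear} and both parts of Lemma \ref{lem:mom}, we have $\|Z_h(1,0)\|_m\le C\lambda M^\gamma$. If $u(1,0)\le1$, then $|Z_h(1,0)|\ge e^{-1/2}M-1\ge M/4$. Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $\phi(v)=\log(8)\min\{v,8-v\}$. If $g\ge\phi(u)$ and $P_1\ind_{\{u_0\le1/2\}}(0)\le\frac12$, then
\[
\P(u(1,0)\le1)\le C_m\lambda^m.
\]
\end{lemma}

\begin{proof}
Take $v_0=u_0\wedge\frac12$ in \eqref{eq:minorant}. The function $y=8^tP_tv_0$ is at most $4$ for $t\le1$, so it solves $\partial_ty=\Delta y+\phi(y)$. Moreover $y(1,0)\ge2$. By \eqref{eq:sublinear} with $M=1$ and Lemma \ref{lem:mom}, we have $\|Z_{Hv}\|_m\le C\lambda$. Gronwall's inequality then gives $\|v-y\|_m\le C\lambda$ for $t\le1$, and Markov's inequality finishes the proof.
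\end{proof}

\section{Strict positivity for strong drifts}

We now combine the two lemmas into a recursion over levels. It produces a polynomial lower tail of high order, from which H\"older continuity excludes zeros.

\begin{theorem}\label{thm:positive}
There is a structural constant $\kappa_+$ with the following property. If $b\ge\kappa_+b_c$ on $(0,\delta]$ for some $\delta>0$, then $\tau_0=\infty$ almost surely.
\end{theorem}

\begin{proof}
Write $\kappa=\kappa_+$, to be chosen below. By comparison we may take $u_0$ constant and replace $b$ by $\min\{b,\kappa b_c\}$. There is $C_b\ge1$ such that $b(a)\ge-C_ba$ for all $a>0$. Fix $n\ge3$ and $m$ with
\[
n>(d+1)(q+1)/\nu,\qquad(1-\gamma)m\ge n+1.
\]
In this proof $C$ is structural, while $C'$ may depend on everything except $\eta$ and $a$. For $\eta<\min\{\delta,u_0,1\}$ set
\[
F(a)=\sup_{t,x}\P(u^\eta(t,x)\le a),\qquad F^*=\sup_{a>0}a^{-n}F(a).
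\]
Since $u^\eta\ge\eta/2$, the number $F^*$ is finite. We claim that $F^*\le C'$.

Let $r=\log(8)\vartheta(8a)/\kappa$, and let $a$ be so small that $16a\le\min\{\delta,u_0\}$ and $2C_br\le1$. By \eqref{eq:theta}, rescaling with level $a$ and time unit $r$ gives a $\lambda$-normalized solution with $\lambda=8L(\log(8)/\kappa)^{1/q}$, once $\kappa$ is so large that $\lambda\le L$. By \eqref{eq:scale} its drift satisfies
\[
g\ge\log(8)\hat u\ \text{ if }\hat u\le8,\qquad g\ge0\ \text{ if }\hat u\le16,\qquad g\ge-\hat u/2\ \text{ always}.
\]
Thus the drift conditions of Lemmas \ref{lem:persist} and \ref{lem:grow} both hold.

If $0<t<r$, we use the time unit $t$ instead, and Lemma \ref{lem:persist} gives $\P(u^\eta(t,x)\le a)\le C'a^n$. If $t\ge r$, we condition on $\calF_{t-r}$ and write $U=u^\eta(t-r)$ and $M=P_rU(x)/a$. The event $\{P_r\ind_{\{U\le a/2\}}(x)>\frac12\}$ has probability at most $2F(a/2)$. Moreover,
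\begin{equation}\label{eq:average}
P_rU(x)\le2^ja\implies P_r\ind_{\{U\le2^{j+1}a\}}(x)\ge\tfrac12,
\end{equation}
so $\P(M\le2^j)\le2F(2^{j+1}a)$. Outside the first event, apply Lemma \ref{lem:grow} when $M\le4$, and Lemma \ref{lem:persist} when $2^{j-1}<M\le2^j$ with $j\ge3$. Altogether,
\[
F(a)\le C'a^n+2F(a/2)+C\lambda^m\sum_{j\ge2}2^{-j(n+1)}F(2^{j+1}a).
\]
After increasing $C'$, this holds for all $a>0$. Hence $F^*\le C'+(\frac14+2^nC\lambda^m)F^*$. We choose $\kappa$ so large that $2^nC\lambda^m\le\frac14$, and the claim follows.

Now fix $T\ge1$. On $[\eta/2,\infty)$ we have $|b(a)|+\sigma(a)\le C'(\eta^{1-q}+a)$. By \eqref{eq:bdg} and Gronwall's inequality, each moment norm of $u^\eta$ on $[0,T]$ is at most $C'\eta^{1-q}$. By Lemma \ref{lem:holder}, the $C^\nu([0,T]\times\T^d)$-norm of $u^\eta$ thus exceeds $\eta^{-q}$ with probability at most $C'\eta$. If it does not, and $\tau_\eta\le T$, then $u^\eta\le2\eta$ on a subset of $[0,T]\times\T^d$ of measure at least $C^{-1}\eta^{(d+1)(q+1)/\nu}$. Therefore
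\[
\P(\tau_0\le T)\le\P(\tau_\eta\le T)\le C'\eta+CT\eta^{-(d+1)(q+1)/\nu}F(2\eta),
\]
and the right-hand side tends to zero as $\eta\downarrow0$.
\end{proof}

\section{Local extinction in the presence of a source}

This section shows that a solution of unit size has a fixed chance of becoming arbitrarily small on a fixed cylinder, unless a source interferes. Two features will be essential: the chance does not depend on how small the solution is asked to be, and the source enters only through its first moment.

After a change of measure, the noise produces an absorption term proportional to $\rho(u)$. We exploit it by an iteration over shrinking cylinders, related to Krylov's proof of the compact support property \cite{Kr} and to the stochastic De Giorgi iteration of \cite{HWW}. Let $\psi=\int_0^1P_t\ind_{B_2}\rd t$, so that $\int\psi=|B_2|$.

\begin{proposition}\label{prop:ext}
Let $R\ge1$. There is $c\in(0,1]$, and for every $\eps>0$ there is $C_\eps<\infty$, such that the following holds. Let $u$ be an $L$-normalized solution with $P_1u_0(0)\le R$ and $g=Vu+f$, where $V$ and $f$ are predictable, $0\le V\le1$ and $f\ge0$. Let $\tau$ be a stopping time such that $H\ge\rho(u)/u$ for $t<\tau$. Then
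\begin{equation}\label{eq:ext}
c\le\P(\tau\le1)+\E\int_0^{\tau\wedge1}\!\!\int_{\R^d}\big(\ind_{B_1}\ind_{\{u\le\eps\}}+C_\eps\psi f\big)\rd x\rd t.
\end{equation}
The constant $c$ depends only on $R,d,\alpha,\gamma,L$, and $C_\eps$ depends on these and on $\eps$.
\end{proposition}

\begin{proof}
Constants $C$ in this proof depend only on $R,d,\alpha,\gamma,L$.

\emph{Step 1: Removing the source.} Let $v$ and $w$ solve
\begin{align*}
\partial_tv&=\Delta v+Vv+Hv\dot W,&v_0&=u_0,\\
\partial_tw&=\Delta w+Vw+f\ind_{\{t\le\tau\}}+Hw\dot W,&w_0&=0.
\end{align*}
Then $0\le v\le u$ and $w\ge0$ by Lemma \ref{lem:comp}, and $u=v+w$ up to time $\tau$. Taking expectations gives $\E w(t)\le\int_0^te^{t-s}P_{t-s}\E[f(s)\ind_{\{s\le\tau\}}]\rd s$. For a number $\delta>0$ to be fixed later, the event
\[
E=\{\tau\le1\}\cup\Big\{\int_0^1\!\!\int_{B_2}w>\delta\Big\}
\]
therefore satisfies
\begin{equation}\label{eq:PE}
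\P(E)\le\P(\tau\le1)+\frac e\delta\,\E\int_0^{\tau\wedge1}\!\!\int\psi f.
\end{equation}

\emph{Step 2: Change of measure.} Let $K\ge1$, and define $\Q$ by \eqref{eq:girsanov} with $T=1$ and $\varphi=Kp_{1/2}$. As $\|p_{1/2}\|_\Gamma^2\le L$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:PQ}
\P(S)\ge e^{-K^2L}\Q(S)^2\qquad\text{for every event }S.
\end{equation}
The function $\chi=\Gamma*p_{1/2}$ satisfies $0\le\chi\le2L$. Since $p_{1/2}(x-\cdot)\ge C^{-1}p_{1/4}$ for $x\in B_2$, Hypothesis \ref{hyp:noise} also gives $\chi\ge C^{-1}$ on $B_2$. With the $\Q$-noise $\dot W_\Q=\dot W+K\chi$ we have
\begin{equation}\label{eq:vQ}
\partial_tv=\Delta v+Vv-K\chi Hv+Hv\dot W_\Q.
\end{equation}

On $[\frac18,\frac12]\times B_3$ we have $P_tu_0(x)\le CP_1u_0(0)\le C$. By \eqref{eq:sublinear} and Lemma \ref{lem:mom}, the $\Q$-moments of $v$ and $Hv$ on this cylinder are bounded uniformly in $K$. The same holds for
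\[
\bar v=v+K\int_0^tP_{t-s}(\chi Hv)(s)\rd s\ge v,
\]
which solves $\partial_t\bar v=\Delta\bar v+Vv+Hv\dot W_\Q$. For $n\ge0$ put
\[
D_n=[t_n,\tfrac12]\times B_{r_n},\qquad t_n=\frac38-\frac1{8(n+1)},\qquad r_n=1+\frac1{n+1}.
\]
These cylinders decrease to $D_\infty=[\frac38,\frac12]\times B_1$. Lemma \ref{lem:holder}, applied to $\bar v$ and to $v$, gives $\E_\Q\sup_{D_0}v\le C$ and $\E_\Q\|v\|_{C^\nu(D_0)}\le CK$. Hence there is $R_1\in[1,C]$, independent of $K$, such that the events
\[
G=\{\|v\|_{C^\nu(D_0)}\le R_1K\},\qquad A_n=\{\sup\nolimits_{D_n}v\le2^{-n}R_1\}
\]
satisfy $\Q(A_0\cap G)\ge\frac34$.

\emph{Step 3: Iteration.} Let $N=1+(d+1)/\nu$ and fix an integer $k>N/(1-\gamma)$. We claim that
\begin{equation}\label{eq:step}
\Q\big((A_n\cap G)\setminus(A_{n+1}\cup E)\big)\le C(2^nK)^N\Big(\frac{(n+1)^{4k}}{(2^{n(1-\gamma)}K)^k}+\delta\Big).
\end{equation}
Let $T_n$ be the minimum of $\tau$, $\frac12$, and the two stopping times
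\[
\inf\{t\ge t_n:\sup\nolimits_{B_{r_n}}v(t)>2^{-n}R_1\},\qquad\inf\Big\{t:\int_0^t\!\!\int_{B_2}w>\delta\Big\}.
\]
Then $T_n=\frac12$ on $A_n\setminus E$. Consider a point of $D_n$ with $t<T_n$. If $w\le v$ there, then $u\le2^{1-n}R_1$, and the gauge properties give $H\ge\rho(u)/u\ge2^{n(1-\gamma)}/(2R_1)$. Thus
\begin{equation}\label{eq:absorb}
K\chi Hv\ge\Lambda(v-w),\qquad\Lambda\coloneqq C^{-1}2^{n(1-\gamma)}K.
\end{equation}
If $w>v$, then \eqref{eq:absorb} is trivial.

Choose a smooth $\xi\colon[0,\frac12]\times\R^d\to[0,1]$ which is supported in $D_n$, equals one on $D_{n+1}$, and satisfies $|\partial_t\xi|+|\nabla\xi|^2+|\Delta\xi|\le C(n+1)^4$. For $\zeta=\xi^{2k}$, Young's inequality gives
\[
\partial_t\zeta+\Delta\zeta+\zeta\le C(n+1)^4\xi^{2k-2}\le\tfrac12\Lambda\zeta+C(n+1)^{4k}\Lambda^{1-k}\ind_{D_n}.
\]
Test \eqref{eq:vQ} with $\zeta$ up to time $T_n$ and take $\Q$-expectations. The initial term vanishes and the terminal term is non-negative, so \eqref{eq:absorb} yields
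\[
\tfrac12\Lambda\,\E_\Q\int_0^{T_n}\!\!\int\zeta v\le C(n+1)^{4k}\Lambda^{1-k}+\Lambda\delta.
\]
In particular,
\[
\E_\Q\Big[\ind_{A_n\setminus E}\iint_{D_{n+1}}v\Big]\le C(n+1)^{4k}\Lambda^{-k}+2\delta.
\]
On $G\setminus A_{n+1}$, we have $v>2^{-n-1}R_1$ at some point of $D_{n+1}$. Then $v\ge2^{-n-2}R_1$ at all points of $D_{n+1}$ within distance $(2^{n+2}K)^{-1/\nu}$ of it, so $\iint_{D_{n+1}}v\ge C^{-1}(2^nK)^{-N}$. Markov's inequality now gives \eqref{eq:step}.

\emph{Step 4: Choice of constants.} The first terms on the right of \eqref{eq:step} sum over $n\ge0$ to at most $CK^{N-k}$. Fix $K$ so that this is at most $\frac18$. This choice does not involve $\eps$. Next, choose $n_0$ with $2^{-n_0}R_1\le\eps/2$. Finally, choose $\delta\le\eps|D_\infty|/4$ so small that the second terms sum over $n<n_0$ to at most $\frac18$. Then $\Q(E\cup A_{n_0})\ge\frac12$, and \eqref{eq:PQ} gives
\[
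\tfrac14e^{-K^2L}\le\P(E)+\P(A_{n_0}\setminus E).
\]
On $A_{n_0}\setminus E$ we have $\tau>1$, $v\le\eps/2$ on $D_\infty$, and $w\le\eps/2$ on at least half of $D_\infty$. Therefore
\[
\P(A_{n_0}\setminus E)\le\frac2{|D_\infty|}\,\E\int_0^{\tau\wedge1}\!\!\int_{B_1}\ind_{\{u\le\eps\}}.
\]
Together with \eqref{eq:PE}, this proves \eqref{eq:ext} with $c=\frac14e^{-K^2L}\min\{1,|D_\infty|/2\}$ and $C_\eps=e/\delta$.
\end{proof}

\section{Hitting zero for weak drifts}

Both error terms in \eqref{eq:ext} are controlled by the time spent at low levels. Integrating \eqref{eq:ext} over the starting time will therefore give a closed inequality for the constant in \eqref{eq:occintro}.

\begin{theorem}\label{thm:hit}
There are structural constants $\kappa_-,c_*>0$ with the following property. Suppose that $b\le\kappa_-b_c$ on $(0,\delta]$ for some $\delta>0$.
\begin{enumerate}
\item There is $a_0>0$, independent of $u_0$, such that $\P(\tau_0\le\vartheta(a))\ge c_*$ whenever $a<a_0$ and $\min P_{\vartheta(a)}u_0\le a$.
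\item For every $u_0$ and $T>0$ we have $\P(\tau_0\le T)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:hit}(1)]
Write $\kappa=\kappa_-\le\frac12$, to be chosen below. By comparison we may assume that $b(a)=\kappa b_c(a)+C_ba$ for some $C_b\ge1$. Choose $a_0$ with $2C_b\vartheta(a_0)\le1$. Fix $\eta<\min u_0$, write $u=u^\eta$, and set
\[
\tau=\tau_\eta\wedge\vartheta(a_0),\qquad O(a)=\sup_x\E\int_0^\tau\ind_{\{u(t,x)\le a\}}\rd t,\qquad O^*=\sup_{a>0}\frac{O(a)}{\vartheta(a)}.
\]
We have $O(a)=0$ for $a<\eta$, so $O^*$ is finite. Also $O(a)\le\vartheta(a)$ for $a\ge a_0$. From now on fix $a<a_0$ and $x\in\T^d$, and write
\[
r=\vartheta(a),\qquad M_t=a^{-1}P_ru(t)(x).
\]

\emph{Step 1: From small values to small averages.} We have
\[
\E\int_0^\tau\ind_{\{u(t,x)\le a\}}\rd t\le r+\int_0^\infty\P\big(t<\tau,\ u(t+r,x)\le a\big)\rd t.
\]
Let $j\ge3$. On $\{2^{j-1}<M_t\le2^j\}$, Lemma \ref{lem:persist} with $(1-\gamma)m\ge q+1$ bounds $\P(u(t+r,x)\le a\mid\calF_t)$ by $C2^{-j(q+1)}$. By \eqref{eq:average} and \eqref{eq:theta},
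\[
\int_0^\infty\P(t<\tau,\ M_t\le2^j)\rd t\le2\,O(2^{j+1}a)\le2\cdot2^{(j+1)q}\,O^*r.
\]
The products of these bounds are summable in $j$. Hence there is a structural $R=2^{j_0}\ge4$ such that
\begin{equation}\label{eq:occ1}
\E\int_0^\tau\ind_{\{u(t,x)\le a\}}\rd t\le r+\tfrac14O^*r+\int_0^\infty\P(t<\tau,\ M_t\le R)\rd t.
\end{equation}
Let $c$ and $C_\eps$ be the constants of Proposition \ref{prop:ext} for this $R$.

\emph{Step 2: The total drift below level $a$.} Splitting $(0,a]$ into dyadic intervals and using \eqref{eq:theta}, we find for every $y$ that
\begin{equation}\label{eq:push}
\E\int_0^\tau\big(b_c(u)\ind_{\{u\le a\}}\big)(t,y)\rd t\le\sum_{j\ge0}\frac{2^{-j}a}{\vartheta(2^{-j-1}a)}\,O^*\vartheta(2^{-j}a)\le2^{q+1}O^*a.
\end{equation}
The rescaled drift in \eqref{eq:scale} equals $V\hat u+f$, where
\[
V=C_br+\kappa\frac{\vartheta(a)}{\vartheta(u)}\ind_{\{u>a\}}\in[0,1],\qquad f=\frac{\kappa r}a\,b_c(u)\ind_{\{u\le a\}}.
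\]
Here $V$ and $f$ are written in the original variables. Define
\[
\Xi(s)=\int_{\R^d}\Big(\ind_{B_1}(y)\ind_{\{u(s,x+\sqrt ry)\le\eps a\}}+C_\eps\psi(y)f(s,x+\sqrt ry)\Big)\rd y
\]
for $\eps\in(0,1)$. By \eqref{eq:theta} and \eqref{eq:push},
\begin{equation}\label{eq:Xi}
\E\int_0^\tau\Xi(s)\rd s\le\big(|B_1|\eps^{q(1-\gamma)}+2^{q+1}|B_2|C_\eps\kappa\big)O^*r\le\tfrac18c^2\,O^*r.
\end{equation}
The last inequality is arranged by choosing first $\eps$ and then $\kappa$ small, which is possible because $c$ does not depend on $\eps$. Both choices are structural.

\emph{Step 3: Closing the estimate.} Apply Proposition \ref{prop:ext} conditionally on $\calF_t$, to the solution rescaled around $(t,x)$ and with the stopping time $(\tau-t)/r$. This gives
\begin{equation}\label{eq:key}
c\,\P(t<\tau,\ M_t\le R)\le\P(t<\tau\le t+r)+\frac1r\,\E\int_t^{t+r}\ind_{\{s<\tau\}}\Xi(s)\rd s.
\end{equation}
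Integrating over $t\ge0$ and using \eqref{eq:Xi}, we obtain
\[
c\int_0^\infty\P(t<\tau,\ M_t\le R)\rd t\le r+\tfrac18c^2\,O^*r.
\]
Insert this in \eqref{eq:occ1}, divide by $r$, and take the supremum over $x$ and $a$. The result is $O^*\le2/c+\frac12O^*$, and thus
\begin{equation}\label{eq:occ}
O^*\le4/c.
\end{equation}

Now suppose that $P_ru_0(x)\le a$. Then \eqref{eq:key} at $t=0$, together with \eqref{eq:Xi} and \eqref{eq:occ}, gives $c\le\P(\tau\le r)+c/2$. Since $r<\vartheta(a_0)$, this means that $\P(\tau_\eta\le r)\ge c/2$. As $\eta\downarrow0$, these events decrease to $\{\tau_0\le r\}$. The assertion follows with $c_*=c/2$.
\end{proof}

To deduce the second part, we steer the solution to a low level. The following lemma makes no assumption on $b$ beyond Hypothesis \ref{hyp:coeff}.

\begin{lemma}\label{lem:steer}
For all $u_0$ and $a,T>0$ there is $t\in(0,T)$ such that, with positive probability, $\tau_0\le t$ or $\max u(t)\le a$.
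\end{lemma}

\begin{proof}
By comparison we may assume that $u_0$ is a constant $z_0\ge a$. The solution of $z'=-\sigma(z)$ with $z(0)=z_0$ reaches $a/2$ at a finite time $t_*$. The function $\Gamma*\ind_{[0,1)^d}$ is a positive constant. So by \eqref{eq:girsanov}, for each $K\ge1$ there is an equivalent measure $\Q_K$ under which $u^\eta$ has drift $b^\eta-K\sigma^\eta$ on $[0,t_*]$.

Take $\eta=a/4$, and let $S$ be the first time at which $\|u^\eta(t)-z(Kt)\|_\infty=a/4$, capped at $t_*/K$. Put $h=\sigma^\eta(u^\eta)\ind_{\{t\le S\}}$, which is bounded uniformly in $K$. Gronwall's inequality gives
\[
\sup_{t\le S}\|u^\eta(t)-z(Kt)\|_\infty\le C'\Big(K^{-1}+\sup_{t\le t_*/K}\|Z_h(t)\|_\infty\Big),
\]
where $Z_h$ is formed with the $\Q_K$-noise and $C'$ is independent of $K$. By Lemma \ref{lem:holder}, the right-hand side has $\Q_K$-mean $O(K^{-\nu})$. For large $K$ it is thus less than $a/4$ with positive probability. On that event $\tau_\eta>t_*/K$ and $\max u(t_*/K)\le a$.
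\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}(2)]
Choose $a<a_0$ with $\vartheta(a)\le T/2$. Apply Lemma \ref{lem:steer} with $T/2$ in place of $T$, and then the Markov property and part (1).
\end{proof}

\section{Application: power laws and immigration}

For power laws, monotonicity in the drift turns the two constants of Theorem \ref{thm:test} into a single critical value. Theorem \ref{thm:white} is the case of white noise and $k=0$ in the following result, and Theorem \ref{thm:imm} is the case $\beta=0$.

\begin{theorem}\label{thm:power}
Assume Hypothesis \ref{hyp:noise}. Let $\sigma(a)=a^\gamma$ and $b(a)=Aa^\beta-ka$, where $\gamma\in[0,1)$, $\beta\le1$, $A>0$ and $k\in\R$. Set
\[
\beta_c=1-\frac{4(1-\gamma)}{2-\alpha}.
\]
If $\beta<\beta_c$, then $\tau_0=\infty$ almost surely. If $\beta>\beta_c$, then $\P(\tau_0\le T)>0$ for every $T>0$. If $\beta=\beta_c$, there is $A_c\in(0,\infty)$, independent of $u_0$, such that $\P(\tau_0<\infty)$ is positive for $A<A_c$ and zero for $A>A_c$.
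\end{theorem}

\begin{proof}
With $\rho=\sigma$ we have $b_c(a)=a^{\beta_c}$, and $\beta_c<1$. As $a\downarrow0$, the ratio $b(a)/b_c(a)$ tends to $\infty$, $0$ and $A$ in the three cases respectively. The first two assertions thus follow from Theorems \ref{thm:positive} and \ref{thm:hit}.

Let $\beta=\beta_c$, and let $I$ be the set of $A>0$ for which $\P(\tau_0<\infty)>0$ for some initial value $\tilde u_0$. If $A\in I$, comparison gives the same for every initial value bounded above by $\min\tilde u_0$. Lemma \ref{lem:steer} and the Markov property then give it for all initial values. By comparison, $A\in I$ implies $(0,A]\subseteq I$. Finally, $I$ contains $(0,\kappa_-)$ by Theorem \ref{thm:hit}, and is contained in $(0,\kappa_+]$ by Theorem \ref{thm:positive}. So $A_c=\sup I$ has the stated properties.
\end{proof}

\begin{remark}
If $\Gamma$ is Lebesgue measure, the noise is a single Brownian motion and $\alpha=0$. Comparison with spatially constant solutions then reduces Theorem \ref{thm:power} to Feller's test, with $\beta_c=2\gamma-1$ and $A_c=\frac12$.
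\end{remark}

\appendix
\section{Comparison and H\"older regularity}\label{app}

The first argument follows \cite{DMP}, and the second is a localized form of the estimates in \cite{SS}.

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Expand the noise in a Fourier series, and let $v_n$ solve the equation driven by its first $n$ modes. This is a variational solution. It\^o's formula for the squared $L^2$-norm of the negative part, together with $f\ge0$, gives
\[
\E\|v_n^-(t)\|_{L^2}^2\le C_n\int_0^t\E\|v_n^-(s)\|_{L^2}^2\rd s.
\]
Hence $v_n\ge0$. For periodic $h$, the Cauchy--Schwarz inequality gives $\int\|p_t(x-\cdot)h\|_\Gamma^2\rd x\le\|p_t\|_\Gamma^2\|h\|_{L^2}^2$, where the integral is over one period. By the It\^o isometry, $e_n(t)=\E\|v_n(t)-v(t)\|_{L^2}^2$ therefore satisfies
\[
e_n(t)\le\eps_n(t)+C\int_0^t\big(1+(t-s)^{-\alpha/2}\big)e_n(s)\rd s
\]
on bounded time intervals. Here $\eps_n(t)$ is the contribution of the omitted modes to $Z_{Hv}(t)$, which tends to zero boundedly. Gronwall's inequality gives $e_n(t)\to0$, so $v\ge0$.
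\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:holder}]
We may assume that the supremum in the statement equals one. Let $\zeta$ be a smooth cutoff which equals one on $D'$ and vanishes near the bottom and sides of $D$. Then
\[
\zeta v=\int_{t_1}^tP_{t-s}\big(\zeta g+v(\partial_s+\Delta)\zeta\big)\rd s-2\int_{t_1}^t\nabla\cdot P_{t-s}(v\nabla\zeta)\rd s+Z_{\zeta h}.
\]
Put $\mu=3/(4q)\le3/8$. For $0<s\le s'$ and $\delta=s'-s+|x-x'|^2$ we have
\[
|p_s(x)-p_{s'}(x')|+\sqrt s\,|\nabla p_s(x)-\nabla p_{s'}(x')|\le C(\delta/s)^\mu\big(p_{2s}(x)+p_{2s'}(x')\big).
\]
This follows from the mean value theorem if $\delta<s$, and from the triangle inequality otherwise. Since $\mu+\frac12<1$ and $2\mu+\frac\alpha2<1$, the resulting singularities are integrable. Minkowski's inequality and the estimate behind \eqref{eq:bdg} thus give
\[
\|(\zeta v)(t,x)-(\zeta v)(t',x')\|_m\le C_m\big(|t-t'|+|x-x'|^2\big)^\mu.
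\]
As $\nu<\mu$, the Kolmogorov--Chentsov theorem yields the claim for $m>(d+1)/(\mu-\nu)$.
\end{proof}

\end{document}
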